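# A short proof of the Fano-plane theorem for weighted diversity

Claude

*Autonomous unpublished manuscript*

## 1. Background and result

For a family $\mathcal F\subseteq\binom{[n]}r$ with maximum degree $\Delta(\mathcal F)$, put
$$d_C(\mathcal F)=|\mathcal F|-C\,\Delta(\mathcal F).$$
We call the members of $\mathcal F$ *edges*. The problem is to maximize $d_C$ over intersecting families.

**Known results.** The case $C=0$ is the Erdős–Ko–Rado theorem. Lemons and Palmer [5] solved the case $C=1$ for large $n$. Magnan, Palmer and Wood [6] introduced $d_C$ and treated all $C<7/3$ for large $n$. Frankl and Wang [3] later obtained a threshold on $n$ linear in $r$ for each $1<C<3/2$.

The main theorem of [6] covers $3/2\le C<7/3$, with a threshold superexponential in $r$. Theirs is the only proof I know for this range. I could not search the literature, and references other than [6] are from memory.

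**Notation.** Fix a Fano plane on $[7]$. Exactly $35-7=28$ four-subsets of $[7]$ meet every line. Let $\mathcal A$ consist of the $r$-sets $E$ for which $E\cap[7]$ is a line. Let $\mathcal A^+$ consist of those for which $E\cap[7]$ is a line or one of these 28 sets. Both families are intersecting. Write $t_+=\max(t,0)$ and
$$N=\binom{n-7}{r-3},\qquad M=\binom{n-7}{r-4},\qquad D=(7-3C)N+4(7-4C)_+M.$$
Binomial coefficients with negative lower index are zero.

> **Theorem.** Let $r\ge3$, $\frac32\le C<\frac73$ and $n\ge 6r^5/(7-3C)$. Every intersecting family $\mathcal F\subseteq\binom{[n]}r$ satisfies $d_C(\mathcal F)\le D$. Equality holds if and only if, after relabelling the points, one of the following holds:
>
> (i) $C<7/4$ and $\mathcal F=\mathcal A^+$;
>
> (ii) $C=7/4$, $\mathcal A\subseteq\mathcal F\subseteq\mathcal A^+$, and the points of $[7]$ have equal degrees;
>
> (iii) $C>7/4$ and $\mathcal F=\mathcal A$;
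>
> (iv) $r=3$, $C=3/2$, and $\mathcal F$ consists of ten triples on six points, each point having degree five.

**What is new.** The proof consists of an averaging inequality and two short lemmas. It needs no flowers or sunflowers, no bound on the order or size of intersecting triple systems, and no cross-intersection theorem. It also gives a threshold polynomial in $r$, which [6] suggested should hold.

The statement is the main theorem of [6], with two necessary corrections.

* Case (iv) is missing from [6]. It does occur: the family
$$\{123,134,145,156,126,235,346,245,356,246\}$$
is intersecting and has $d_{3/2}=10-\frac{15}2=D$.
* In [6], the equal-degree condition in (ii) is written as $d_C(\mathcal F\setminus\mathcal A)=0$. The two are equivalent if the maximum degree in this expression is taken over $[7]$, as the discussion in [6] intends. Taken over $[n]$, the condition can fail when $r\ge5$. For example, add to $\mathcal A$ all members of $\mathcal A^+$ containing the point $8$.

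## 2. The tools

A *weighting* is a function $w:[n]\to[0,\infty)$ with total sum $C$. Write $w(S)=\sum_{x\in S}w(x)$. Since $\sum_{E\in\mathcal F}w(E)=\sum_xw(x)\deg(x)\le C\Delta(\mathcal F)$, every weighting gives
$$d_C(\mathcal F)\le\sum_{E\in\mathcal F}\bigl(1-w(E)\bigr).\tag{1}$$
Equality holds exactly when every point of positive weight has maximum degree.

The first lemma reduces the problem to triples.

**Lemma 1.** *Let $\mathcal F\subseteq\binom{[n]}r$ be intersecting, with $r\ge3$. Let $\mathcal T\subseteq\binom{[n]}3$ be maximal such that $\mathcal F\cup\mathcal T$ is intersecting. Then at most $r^4\binom{n-4}{r-4}$ edges of $\mathcal F$ contain no member of $\mathcal T$.*

*Proof.* For each set $S$ that is disjoint from some member of $\mathcal F\cup\mathcal T$, fix one such member $B(S)$. Suppose $E\in\mathcal F$ contains no member of $\mathcal T$. By maximality, $B(S)$ is defined for every three-element $S\subseteq E$, and hence for every smaller $S\subseteq E$. Since $E$ meets each $B(S)$, we can successively choose four distinct points
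$$x_i\in E\cap B(\{x_1,\dots,x_{i-1}\}),\qquad i=1,2,3,4.$$
The sets $B(S)$ have size at most $r$ and do not depend on $E$. So at most $r^4$ sequences arise in total, and each lies in at most $\binom{n-4}{r-4}$ edges. ∎

The second lemma finds a good weighting for all but two kinds of triple system. A set *covers* $\mathcal T$ if it meets every member of $\mathcal T$. The *cost* of a weighting $w$ is $\sum_{T\in\mathcal T}(1-w(T))_+$.

**Lemma 2.** *Let $C\ge3/2$, let $\mathcal T\subseteq\binom{[n]}3$ be intersecting, and put $V=\bigcup\mathcal T$. Then one of the following holds:*

*(a) some weighting has cost at most $4(2-C)_+$;*

*(b) $|V|\le6$ and no pair covers $\mathcal T$;*

*(c) $\mathcal T$ is a Fano plane.*

*Proof.* Here "triple" means a member of $\mathcal T$.

**Case 1: some pair $\{x,y\}$ covers $\mathcal T$.** Let $G_x$ be the set of pairs $P$ disjoint from $\{x,y\}$ with $P\cup\{x\}\in\mathcal T$. Define $G_y$ likewise. Every pair in $G_x$ meets every pair in $G_y$.

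If $|G_y|\le4$, put weight $1$ on $x$ and $C-1$ on $y$. At most four triples avoid $x$, and each costs $(2-C)_+$, so (a) holds. The case $|G_x|\le4$ is symmetric.

Otherwise neither $G_x$ nor $G_y$ contains two disjoint pairs, because only four pairs meet both of two disjoint pairs. Thus $G_x\cup G_y$ is an intersecting family of more than three pairs, so its members share a point $z$. Every triple now contains two of $x,y,z$. Weight $C/3\ge1/2$ on each of these points has cost zero.

In the remaining cases no pair covers $\mathcal T$. That is,
$$\text{every pair is disjoint from some triple.}\tag{$*$}$$

**Case 2: some two points $u,v\in V$ lie in no common triple.** Take a triple $uab$. By $(*)$ some triple avoids $ab$, and it must have the form $ucd$. Likewise there are triples $va'b'$ and $vc'd'$ meeting only in $v$. Each of $a'b'$ and $c'd'$ must meet both $ab$ and $cd$, so these two pairs also partition $Q=\{a,b,c,d\}$.

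A triple with at most one point in $Q$ would miss a pair from each partition, and so would contain both $u$ and $v$. Hence every triple has at least two points in $Q$.

For any pair $P\subset Q$, a triple avoiding $P$ exists and has the form $(Q\setminus P)\cup\{z\}$. The only possible triple meeting $Q$ exactly in $P$ is then $P\cup\{z\}$. So at most six triples have exactly two points in $Q$, and the others lie inside $Q$. Weight $C/4$ on each point of $Q$ has cost at most $6(1-C/2)_+=3(2-C)_+$, giving (a).

**Case 3: every two points of $V$ lie in a common triple.** Suppose some pair lies in two triples $abc$ and $abd$. By $(*)$ there is a triple $cde$ avoiding $ab$. These three triples have no common point, so every triple has at least two points in $\{a,b,c,d,e\}$. No triple can then contain two points outside this set. Hence $|V|\le6$, giving (b).

Otherwise every pair in $V$ lies in exactly one triple. Take $x\in V$ and a triple $T$ avoiding $x$. The triples through $x$ correspond bijectively to the points of $T$, so $|V|=1+3\cdot2=7$. Thus $\mathcal T$ is the $(7,3,1)$-design, giving (c). ∎

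## 3. Proof of the theorem

Put $\delta=7-3C$, $L=\binom{n-3}{r-3}$ and $K=\binom{n-4}{r-4}$. We use the size of $n$ only through $N>0$ and
$$N\ge4rM,\qquad \tfrac45\delta L+r^4K<\delta N.\tag{2}$$
These are clear for large $n$, since $L\sim N$ and $K,M=o(N)$. The explicit threshold is checked at the end.

Given $\mathcal F$, choose $\mathcal T$ as in Lemma 1. Every edge of $\mathcal F$ covers $\mathcal T$. We apply (1) to each outcome of Lemma 2.

**(a) Some weighting has cost at most $4(2-C)_+$.** Since $C\ge3/2$, this cost is at most $\frac45\delta$. Each $T\in\mathcal T$ lies in at most $L$ edges, and each of these contributes at most $(1-w(T))_+$ to (1). By Lemma 1, at most $r^4K$ edges remain, each contributing at most $1$. Therefore
$$d_C(\mathcal F)\le\tfrac45\delta L+r^4K<\delta N\le D.$$

**(b) $V$ lies in a six-set $W$, and no pair covers $\mathcal T$.** Every edge has at least three points in $W$. Put weight $C/6$ on each point of $W$. Edges with exactly three points in $W$ contribute $1-C/2$ to (1), and the others contribute at most zero. If $C\ge2$, then $d_C(\mathcal F)\le0<D$, so assume $C<2$.

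Consider one of the ten partitions of $W$ into three-sets $S,S'$. We claim that at most $\binom{n-6}{r-3}=N+M$ edges satisfy $E\cap W\in\{S,S'\}$. This is clear if at most one of the two intersections occurs. If both occur, every edge of either type meets a fixed edge of the other type outside $W$, so there are at most $2(r-3)M\le N$ such edges.

It follows that $d_C(\mathcal F)\le(10-5C)(N+M)$. Moreover,
$$D-(10-5C)(N+M)\ \ge\ (2C-3)\left(N-\tfrac{11}2M\right)+\tfrac32M.$$
By (2), the right side is positive unless $C=3/2$ and $r=3$. In that case all edges lie in $W$, and our bound reads $d_C(\mathcal F)\le|\mathcal F|/4\le5/2=D$. Equality requires ten edges and six equal degrees, which is (iv).

**(c) $\mathcal T$ is the Fano plane on $[7]$.** Two points meet only five lines, and three non-collinear points meet only six. So every edge meets $[7]$ in a line, in one of the 28 covering four-sets, or in at least five points.

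Let $f_j$ count the edges with exactly $j$ points in $[7]$. Then $f_3\le7N$ and $f_4\le28M$. Since $5C>7$, weight $C/7$ on each point of $[7]$ gives
$$d_C(\mathcal F)\le\sum_{j=3}^7\Bigl(1-\frac{jC}7\Bigr)f_j\le D.$$
Equality holds throughout exactly when:

* $f_3=7N$ and $f_5=f_6=f_7=0$;
* $f_4=28M$ if $C<7/4$, and $f_4=0$ if $C>7/4$;
* all points of $[7]$ have maximum degree.

These conditions imply (i), (ii) or (iii).

**The listed families attain $D$.** This is immediate for (iv). The families in (i)–(iii) satisfy the first two conditions above, and their seven points have a common degree of at least $3N$. (It is $3N$ in $\mathcal A$ and $3N+16M$ in $\mathcal A^+$.) Any other point has degree at most
$$7\binom{n-8}{r-4}+28\binom{n-8}{r-5}\le28M\le3N,$$
so the third condition holds too.

**Verification of (2).** Since $\delta\le5/2$, we have $n>2r^5$. Hence $N>0$ and $M/N=(r-3)/(n-r-3)\le1/(4r)$.

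Next, $K\le(r/n)L\le\delta L/(6r^4)$. As $r^4>50$, this gives $(r^4+10)K<\delta L/5$. Counting the $(r-3)$-subsets of an $(n-3)$-set that avoid four given points shows $N\ge L-4K$. Therefore
$$\delta N\ge\delta L-10K>\tfrac45\delta L+r^4K.\qquad\blacksquare$$

## 4. Comparison and credit

| Ingredient of the proof in [6] | Replacement here |
|---|---|
| Flower lemma, flower base, inheritance lemma and base-size lemma | Lemma 1 |
| Analysis of bases containing both pairs and triples | Case 1 of Lemma 2 |
| Five-case appendix bounding triple systems, and a density-weighted lemma identifying the Fano plane | Cases 2 and 3 of Lemma 2 |
| Hilton–Milner inequality for cross-intersecting families | A direct count in (b) |

The branching count in Lemma 1 goes back to Erdős and Lovász [1]. Describing a large intersecting family by small sets is the idea behind Frankl's method [2]. Inequality (1) is the usual fractional-cover double count, as used by Füredi [4].

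The starting configurations in Cases 2 and 3 of Lemma 2 appear in [6], where they are used after the number of points has been bounded by seven. The observation here is that the four-set $Q$ supplies a good weighting directly, which makes both that bound and the density argument unnecessary. Maximal intersecting triple systems were classified by Polcyn and Ruciński [7]. No result from any of these papers is assumed in the proof.
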